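\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathscr T}
\newcommand{\K}{\mathscr K}
\newcommand{\D}{\mathscr D}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
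\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Loc}{\operatorname{Loc}^{\otimes}}
\DeclareMathOperator{\DAM}{DAM}
\DeclareMathOperator{\DPerm}{DPerm}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\kos}{kos}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{center}
{\large\bfseries STRATIFICATION AND THE TELESCOPE CONJECTURE\\[1mm] FOR ARTIN MOTIVES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bfseries Abstract}
\medskip

\begin{quote}
Fix a coefficient field \(k\) of characteristic \(p>0\). We determine all fields \(F\) for which the category \(\DAM(F;k)\) of derived Artin motives is stratified: this happens exactly when a \(p\)-Sylow subgroup of \(G_F\) is of one of five explicit types. We also show that the telescope conjecture fails for \(\DAM(F;k)\) when \(F\) is a local field of residue characteristic \(p\) or a Hilbertian field, and in particular for every global field. The positive results come from a theorem on profinite groups \(G\) whose \(p\)-Sylow subgroups have finite rank. For these, \(\DPerm(G;k)\) always satisfies the telescope conjecture, and it is stratified if and only if \(G\) has countably many conjugacy classes of closed pro-\(p\) subgroups.
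\end{quote}

\section{Introduction}

Two classification problems are attached to a rigidly-compactly generated tensor-triangulated category \(\T\). One calls \(\T\) stratified if \(\Spc(\T^c)\) is weakly noetherian and support identifies the localizing ideals of \(\T\) with the subsets of \(\Spc(\T^c)\) \cite{BHS}. One says that \(\T\) satisfies the telescope conjecture if all its smashing ideals are generated by compact objects \cite{BF}. The modular representation theory of a finite group is a model case for both properties \cite{BIK}.

Let \(k\) be a field of characteristic \(p>0\). The category \(\DAM(F;k)\) of Artin motives over a field \(F\) is equivalent to the derived category \(\DPerm(G_F;k)\) of permutation modules over the absolute Galois group. Balmer and Gallauer established both properties for permutation modules over finite groups \cite{BGGeometry} and for Artin motives over finite fields \cite{BGArtin}. The work closest to ours is that of Xu \cite{Xu}. It establishes both properties for \emph{\(p\)-decomposition groups}, that is, pro-\(p\) groups \(\Z_p\rtimes\Z_p\) with faithful action. It deduces that, for a nonarchimedean local field \(F\), the category \(\DAM(F;k)\) is stratified exactly when the residue characteristic is not \(p\), and that the telescope conjecture then holds. It also shows that stratification fails over global fields. Our first main result extends this classification to all fields.

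\begin{theorem}\label{thm:A}
Let \(F\) be any field and let \(S\) be a \(p\)-Sylow subgroup of \(G_F\). Then \(\DAM(F;k)\) is stratified if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(S\) is trivial, isomorphic to \(\Z_p\), or a \(p\)-decomposition group;
\item \(p=2\), and \(S\) is \(C_2\) or the infinite dihedral pro-\(2\) group \(\Z_2\rtimes C_2\).
\end{enumerate}
\end{theorem}

The five types are realized by \(\mathbb C\), finite fields, local fields of residue characteristic different from \(p\), \(\mathbb R\), and \(\mathbb R((t))\).

The failure of stratification does not decide the telescope conjecture. For rational \(G\)-spectra, Balchin, Barnes and Barthel proved the telescope conjecture for every profinite group, although stratification holds only when \(G\) has countably many conjugacy classes of closed subgroups \cite{BBB}. Our second main result shows that Artin motives behave differently. It supplies the converse of \cite[Theorem~1.2]{Xu}.

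\begin{theorem}\label{thm:B}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For a nonarchimedean local field \(F\), the category \(\DAM(F;k)\) satisfies the telescope conjecture if and only if the residue characteristic of \(F\) is not \(p\).
\item The telescope conjecture fails for \(\DAM(F;k)\) whenever \(F\) is Hilbertian. In particular it fails for all global fields and all infinite finitely generated fields.
\end{enumerate}
\end{theorem}

We know of no earlier profinite group for which \(\DPerm(G;k)\) was shown to violate the telescope conjecture. The positive statements above are special cases of the next theorem, in which \(\Sub_p(G)/G\) denotes the space of conjugacy classes of closed pro-\(p\) subgroups.

\begin{theorem}\label{thm:C}
Let \(G\) be a profinite group.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(\DPerm(G;k)\) is stratified, then \(\Sub_p(G)/G\) is countable and every closed pro-\(p\) subgroup of \(G\) is finitely generated.
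\item Suppose that a \(p\)-Sylow subgroup of \(G\) has finite rank, as is the case for compact \(p\)-adic Lie groups. Then \(\DPerm(G;k)\) has generically noetherian spectrum and satisfies the telescope conjecture. It is stratified if and only if \(\Sub_p(G)/G\) is countable.
\end{enumerate}
\end{theorem}

For instance, Artin motives over \(\mathbb C((s))((t))\) satisfy the telescope conjecture and are not stratified. Two questions that we do not settle are recorded in Remark~\ref{rem:open}.

The counterexamples rest on an idempotent ideal of morphisms between compact objects, as in the work of Keller \cite{Keller} and Krause \cite{Krause}. The difficulty is that group cohomology is graded, so that no nonzero class of positive degree is a sum of arbitrarily long products. We therefore invert a periodicity class and work on cones of inhomogeneous elements, where a class can be exchanged for classes of arbitrarily high degree. The required relations are products of two Bockstein classes. We impose them by a fibre product of copies of \(\Z_p^2\times(C_p\amalg C_p)\), and then realize the resulting group, up to a kernel of order prime to \(p\), as a Weyl group in \(G_F\).

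For Theorem~\ref{thm:C}(b) we keep the division into the local-to-global principle and pointwise minimality, and we use Xu's idea of passing to the normalizer on each stratum. We replace the case analysis of subgroups in \cite{Xu} by one generation statement: every stratum is built from the right adjoints of functors to finite groups. This gives minimality at all points, with no countability assumption. The telescope conjecture then holds in every stalk, and finite Krull dimension allows us to glue.

Here is the plan of the paper. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:wild} constructs the counterexamples. Section~\ref{sec:spectra} studies the spectrum and the local-to-global principle. Sections~\ref{sec:analytic} and~\ref{sec:normalizer} prove the generation statement, and Section~\ref{sec:minimality} deduces Theorem~\ref{thm:C}. Section~\ref{sec:fields} returns to fields.

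\section{Preliminaries}\label{sec:prelim}

We collect the facts from tensor-triangular geometry and from the theory of permutation modules that will be used later.

\begin{hypothesis}
The letter \(G\) denotes a profinite group, and \(k\) is a fixed field of characteristic \(p>0\). Subgroups of profinite groups are closed, and generation is topological. Big tensor-triangulated categories are rigidly-compactly generated and come with their stable \(\infty\)-categorical enhancements.
\end{hypothesis}

\begin{convention}
We put \(H^g=g^{-1}Hg\), and \(H\leq_GK\) means that \(H^g\leq K\) for some \(g\in G\). A subgroup is never conjugate to a proper subgroup of itself. The Frattini subgroup is \(\Phi(H)\), the Weyl group is \(W_G(H)=N_G(H)/H\), and \(\amalg\) is the free pro-\(p\) product. For a profinite space \(Y\), we let \(C(Y)\) be the algebra of locally constant functions \(Y\to k\). A space is \emph{scattered} if each nonempty subset has an isolated point.
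\end{convention}

\begin{recollection}\label{rec:tt}
Let \(Y\subseteq\Spc(\T^c)\) be a Thomason subset with complement \(O\). It determines a triangle of idempotents \(e_Y\to\one\to f_O\) and a finite localization \(\T(O)=f_O\otimes\T\). The \emph{stalk} \(\T_x\) is the case where \(O=\gen(x)\) is the set of generalizations of \(x\).

A geometric functor \(\Theta\) carries these idempotents to those of the inverse images \cite[Theorem~6.3]{BF}. Its right adjoint \(\Theta_*\) preserves coproducts and satisfies the projection formula. If the image of \(\Theta\) generates the target, it follows that \(\Theta_*\) is conservative and that
\begin{equation}\label{eq:push}
\Theta_*\bigl(\Loc(\mathcal E)\bigr)\subseteq\Loc(\Theta_*\mathcal E)
\end{equation}
for every class of objects \(\mathcal E\).

If the spectrum is weakly noetherian, each point \(x\) has an idempotent \(g_x\). Then \(\T\) is stratified if and only if it satisfies the \emph{local-to-global principle} \(\one\in\Loc(g_x\mid x\in\Spc(\T^c))\) and each \(\Loc(g_x)\) is a minimal localizing ideal \cite[Theorem~4.1]{BHS}. Minimality at \(x\) may be tested in any \(\T(O)\) with \(x\in O\). The local-to-global principle holds when the spectrum is noetherian \cite[Section~3]{BHS}. The spectrum is \emph{generically noetherian} if every \(\gen(x)\) is noetherian. In that case it is weakly noetherian, and stratification implies the telescope conjecture \cite[Lemma~9.9 and Theorem~9.11]{BHS}.
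\end{recollection}

\begin{recollection}\label{rec:perm}
Put \(\T(G)=\DPerm(G;k)\), \(\K(G)=\T(G)^c\) and \(X_G=\Spc(\K(G))\). The category \(\T(G)\) is the derived category of additive presheaves on the category \(\operatorname{perm}(G;k)\) of finite permutation modules \cite{BGPerm}. It has a finite localization \(\D(G)=\operatorname{Ind}D^b(kG)\), whose spectrum is \(\V_G=\operatorname{Spec}^hH^\bullet(G;k)\). We use the following facts from \cite[Sections~2 and~3]{BGArtin}.
\begin{enumerate}[label=(\roman*)]
\item For a pro-\(p\) subgroup \(H\), the modular fixed points \(k(Y)\mapsto k(Y^H)\) define a geometric functor \(\Psi^H\colon\T(G)\to\T(W_G(H))\). Its composite \(\check\Psi^H\) with the localization to \(\D(W_G(H))\) induces an injection \(\V_{W_G(H)}\to X_G\), written \(\mathfrak q\mapsto\mathcal P_G(H,\mathfrak q)\). We call the image the \emph{\(H\)-stratum}, and \([H]\) the \emph{parameter} of its points. The strata of the different conjugacy classes partition \(X_G\).
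\item For \(K\) open there is a compact object \(\kos_G(K)\) whose support consists of the points with parameter \([H]\) such that \(H\nleq_GK\). Hence parameters increase under specialization, and the parameter map \(\sigma\colon X_G\to\Sub_p(G)/G\) is continuous for the constructible topology. Moreover,
\[
O_G(H):=\{x\in X_G\mid\sigma(x)=[J]\text{ with }J\leq_GH\}
\]
is the complement of a Thomason subset, and \(\T(G)(O_G(1))=\D(G)\).
\item On spectra, restriction to a subgroup induces a closed map that preserves parameters. Inflation replaces a parameter by its image. For \(H\) normal, \(\Psi^H\) induces a closed embedding that replaces a parameter by its inverse image.
\item For a subgroup \(P\), the image of \(\Res^G_P\) generates \(\T(P)\), and its right adjoint satisfies \(\Coind_P^G\one=\colim_Uk(G/U)\), where \(U\) runs over the open subgroups containing \(P\). If \(P\) is a \(p\)-Sylow subgroup, then \(\one\) is a retract of \(\Coind_P^G\one\).
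\end{enumerate}
For finite \(G\), the space \(X_G\) is noetherian and \(\T(G)\) is stratified \cite[Proposition~9.1 and Theorem~9.11]{BGGeometry}.
\end{recollection}

We also need Quillen stratification for profinite groups. For an elementary abelian \(p\)-subgroup \(E\) and \(\mathfrak p\in\V_E\), call the pair \((E,\mathfrak p)\) \emph{minimal} if \(\mathfrak p\) does not come from a proper subgroup of \(E\).

\begin{lemma}\label{lem:quillen}
Let \(W\) be profinite. Every point of \(\V_W\) comes from a subgroup that is a pro-elementary abelian \(p\)-group. Two minimal pairs with finite underlying subgroups and the same image in \(\V_W\) are conjugate in \(W\).
\end{lemma}

\begin{proof}
For finite \(W\) both statements are due to Quillen \cite{Quillen}. In general, \(\V_W=\varprojlim\V_{W/U}\). The pairs lying over the image of a given point in \(\V_{W/U}\) form a nonempty finite set, and a point in the inverse limit of these sets proves the first statement. Two minimal pairs as in the second statement embed as minimal pairs in \(W/U\) for all small \(U\). They are conjugate there, and compactness of \(W\) provides a single conjugating element.
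\end{proof}

\section{The wild case}\label{sec:wild}

In this section we prove the negative statements of Theorem~\ref{thm:B}. We first give a criterion for the failure of the telescope conjecture in terms of \(\End(\one)\). We then build a pro-\(p\) group \(\Gamma\) that meets the criterion, and finally we find \(\Gamma\) inside absolute Galois groups.

\begin{notation}
Let \(\mathcal C\) be the set of nonempty clopen subsets of the Cantor set. Let \(\mathfrak n\) be the commutative nonunital \(\Fp\)-algebra with basis \((s_I)_{I\in\mathcal C}\), where \(s_Is_J=s_{I\cup J}\) if \(I\cap J=\varnothing\) and \(s_Is_J=0\) otherwise. Put \(\mathfrak a=u\,\mathfrak n[u]\). This is a nonunital \(\Fp[u]\)-algebra, and we set \(z=u-1\in\Fp[u]\). Since \(\mathfrak n=\mathfrak n^2\), every element of \(u^5\mathfrak a\) is a sum of products of six elements of \(\mathfrak a\).
\end{notation}

\begin{proposition}\label{prop:criterion}
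Let \(\mathfrak a\to\End_\T(\one)\) be a homomorphism of nonunital rings. Assume that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for some \(a,b\in\mathfrak a\), the image of \(ab\) does not lie in the ideal generated by the image of \(za\);
\item some geometric functor \(\kappa\) out of \(\T\) kills the image of \(\mathfrak a\) and kills no nonzero compact object.
\end{enumerate}
Then the telescope conjecture fails for \(\T\).
\end{proposition}

\begin{proof}
For \(a\in\mathfrak a\) and \(N\geq1\), let \(K(a,N)\) be the cone of \(z^Na\colon\one\to\one\). We write \(\iota\colon\one\to K(a,N)\) and \(\partial\colon K(a,N)\to\Sigma\one\) for its structure maps; both are killed by \(z^Na\). For \(b\in\mathfrak a\) put \(\varphi(a,b,N)=ab\cdot\iota\). Let \(\mathcal I\) be the ideal of morphisms in \(\T^c\) generated by the maps \(\varphi(a,b,N)\otimes\operatorname{id}_d\) with \(d\in\T^c\). By (i), \(\mathcal I\neq0\).

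We claim that \(\mathcal I=\mathcal I^2\). It suffices to show that \(\varphi(a,b,N)\in\mathcal I^2\). Let \(M\geq\max(N,5)\) be a power of \(p\). Then \(u^M-1=z^M\), so \(a\cdot u^Mb-ab=(z^Na)(z^{M-N}b)\) and \(\varphi(a,b,N)=\varphi(a,u^Mb,N)\). By additivity in \(b\), we may therefore assume that \(b=w\,a_1b_1\,a_2a_2'b_2\) with all six factors in \(\mathfrak a\). Put
\[
K=K(a,N),\quad K'=K(w,N),\quad K_1=K(a_1,N),\quad K_2=K(a_2a_2',2N).
\]
The identities \(a\cdot z^Nw=z^Na\cdot w\) and \(w\cdot z^Na_1=z^Nw\cdot a_1\) give maps of cones \(g'\colon K'\to K\) and \(g_1\colon K_1\to K'\) such that
\[
g'\iota=a\iota,\qquad g_1\iota=w\iota,\qquad\partial g_1=a_1\partial.
\]
We have \((z^Na_2')g'\iota=a_2'(z^Na)\iota=0\), so \((z^Na_2')g'\) factors through \(\partial\colon K'\to\Sigma\one\). We also have \(\partial\circ(z^Na_2)g_1=a_2(z^Na_1)\partial=0\). Composing, we obtain \((z^{2N}a_2a_2')\,g'g_1=0\). Hence \(g'g_1\) extends to a map \(h\colon K_1\otimes K_2\to K\), and \(h(\iota\otimes\iota)=aw\iota\). It follows that
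\[
\varphi(a,b,N)=h\circ\bigl(\varphi(a_1,b_1,N)\otimes\varphi(a_2a_2',b_2,2N)\bigr)\in\mathcal I^2,
\]
which proves the claim.

Let \(\mathscr S\) be the localizing subcategory generated by the colimits of all sequences \(d_1\to d_2\to\cdots\) of maps in \(\mathcal I\). It is a tensor ideal generated by a set. We show that
\[
\mathscr S^\perp=\{t\in\T\mid\Hom(\varphi,t)=0\text{ for all }\varphi\in\mathcal I\}.
\]
The inclusion \(\supseteq\) follows from the Milnor sequence. Conversely, since \(\mathcal I=\mathcal I^2\), a map \(d\to d'\) in \(\mathcal I\) can be factored repeatedly as \(d\to d_1\to d_2\to\cdots\to d'\) with all maps in \(\mathcal I\). So it factors through \(\colim d_n\in\mathscr S\), and this gives the inclusion \(\subseteq\).

Thus \(\mathscr S^\perp\) is closed under coproducts, and \(\mathscr S\) is smashing. It is nonzero because \(\mathcal I\neq0\). The functor \(\kappa\) kills \(\mathcal I\), hence \(\mathscr S\). By (ii), \(\mathscr S\) contains no nonzero compact object.
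\end{proof}

\begin{definition}\label{def:gamma}
Let \(E=\Hom(\mathfrak n,\Fp)\), a pro-elementary abelian group. Each \(v\in\mathfrak n\) is a character of \(E\), and we denote its Bockstein by \(t(v)\in H^2(E;\Fp)\). Let \(\alpha,\alpha'\colon C_p\amalg C_p\to C_p=\Z/p\) be the retractions onto the two factors, and put
\[
\Delta=\Z_p^2\times(C_p\amalg C_p),\qquad
\pi\colon\Delta\to C_p^2,\quad\pi(\zeta,\zeta',g)=(\zeta+\alpha(g),\,\zeta'+\alpha'(g)).
\]
With \(\Omega=\{(v,v')\in\mathfrak n\times\mathfrak n\mid vv'=0\}\), define
\[
\Gamma'=\bigl\{(\varepsilon,(\delta_\omega))\in E\times\Delta^\Omega\bigm|\pi(\delta_{(v,v')})=(v(\varepsilon),v'(\varepsilon))\text{ for all }(v,v')\in\Omega\bigr\}
\]
and \(\Gamma=\Gamma'\times C_p\). This is an infinite countably based pro-\(p\) group. Let \(\xi\in H^2(\Gamma;k)\) be the Bockstein of the projection to the last factor, and let \(R_\Gamma\) be the degree zero part of \(H^\bullet(\Gamma;k)[\xi^{-1}]\). We put \(y(v)=t(v)/\xi\in R_\Gamma\) and \(y_I=y(s_I)\).
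\end{definition}

\begin{lemma}\label{lem:relations}
The group \(\Gamma'\) is torsion-free. There is a ring homomorphism \(\mathfrak a\to R_\Gamma\) that sends \(s_Iu^n\) to \(y_{I_1}\cdots y_{I_n}\) for every partition \(I=I_1\sqcup\dots\sqcup I_n\) with \(I_j\in\mathcal C\).
\end{lemma}

\begin{proof}
The Bocksteins of the two coordinates of \(\pi\) are those of \(\alpha\) and \(\alpha'\), because \(\zeta\) and \(\zeta'\) take values in \(\Z_p\). Their product vanishes, since they come from different free factors. Therefore
\begin{equation}\label{eq:zero}
t(v)t(v')=0\ \text{ in }H^4(\Gamma';\Fp)\qquad\text{whenever }vv'=0.
\end{equation}

In particular \(t(s_I)^2=0\), so every character \(s_I\) vanishes on an element of order \(p\) in \(\Gamma'\). Such an element has \(\varepsilon=0\), and its other components are torsion elements of \(\ker\pi\). These have \(\zeta=\zeta'=0\), so they lie in the kernel of \(C_p\amalg C_p\to C_p^2\), which is free. Hence \(\Gamma'\) is torsion-free.

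By \eqref{eq:zero}, \(y_Iy_J=0\) if \(I\) meets \(J\). Suppose that \(I\sqcup J=I'\sqcup J'\). After possibly exchanging \(I'\) and \(J'\), the set \(I\) meets \(I'\) and \(J\) meets \(J'\). Then \((s_I+s_{J'})(s_J-s_{I'})=0\), and \eqref{eq:zero} gives \(y_Iy_J=y_{I'}y_{J'}\).

Now take two partitions of the same set into \(n\geq3\) blocks. Choose \(L\in\mathcal C\) properly contained in a block of each. Repartitioning two blocks on each side, we may make \(L\) a block of both. By induction on \(n\), the product \(y_{I_1}\cdots y_{I_n}\) depends only on \(I\) and \(n\). The resulting linear map \(\mathfrak a\to R_\Gamma\) is multiplicative by the relations just proved.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let \(I=I_0\sqcup I_1\) and \(J\) be disjoint, with \(I_0,I_1,J\in\mathcal C\). Then \(y_Iy_J\) does not belong to the ideal \((y_{I_0}y_{I_1}-y_I)R_\Gamma\).
\end{lemma}

\begin{proof}
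Take a finite partition of the Cantor set into clopen sets, called atoms, such that \(I_0,I_1,J\) are unions of atoms. Let \(\mathcal C_0\) be the set of nonempty unions of atoms and let \(\mathfrak n_0\) be the span of the corresponding \(s_L\). Put \(E_0=\Hom(\mathfrak n_0,\Fp)\) and \(\Omega_0=\Omega\cap(\mathfrak n_0\times\mathfrak n_0)\). The group \(\Gamma\) is the inverse limit of the groups obtained from Definition~\ref{def:gamma} with these finite data. If the lemma were false, it would be false for one of these groups. It would then also be false for the discrete group \(\Lambda\) obtained from the same finite data by replacing \(\Delta\) with \(\Delta^\delta=\Z^2\times(C_p*C_p)\). So it suffices to treat \(\Lambda\).

The group \(\Delta^\delta\) is the pullback of the extension \(\Z^2\to C_p^2\) along the homomorphism \(C_p^2\times(C_p*C_p)\to C_p^2\) given by \((c,g)\mapsto c-(\alpha(g),\alpha'(g))\). Put \(B=B(S^1\times S^1)\). Then \(B\Delta^\delta\) is the homotopy pullback of \(BC_p^2\to B\leftarrow B(C_p*C_p)\). Since \(\pi\) is surjective, \(B\Lambda\) is the homotopy pullback of
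\[
B(E_0\times C_p)\longrightarrow B^{\Omega_0}\longleftarrow B(C_p*C_p)^{\Omega_0}.
\]
Embed \(E_0\times C_p\) in the torus \(T=(S^1)^{\mathcal C_0}\times S^1\), and extend each character \(v\in\mathfrak n_0\) to \(T\). The left-hand map then factors through \(BT\).

Write \(C^*\) for the \(E_\infty\)-algebra of cochains with coefficients in \(k\). Put \(R=C^*(BT)\), so that \(\pi_*R=k[t(s_L),\xi\mid L\in\mathcal C_0]\). All our spaces are of finite type and \(B^{\Omega_0}\) is simply connected. The Eilenberg--Moore theorem (see \cite[Lemma~5.2]{Mandell}) therefore gives
\[
C^*(B\Lambda)\simeq C^*\bigl(B(E_0\times C_p)\bigr)\otimes_R\bigotimes_{\omega\in\Omega_0}\Bigl(R\otimes_{C^*(B)}C^*\bigl(B(C_p*C_p)\bigr)\Bigr),
\]
where the large tensor product is over \(R\).

The first factor is a free \(R\)-module with \(1\) as a basis element. Next write \(\pi_*C^*(B)=k[t,t']\). For every \(p\), including \(p=2\), we have
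\[
H^\bullet(C_p*C_p;k)=k[t,t']/(tt')\ \oplus\ \alpha\cdot k[t,t']/(t')\ \oplus\ \alpha'\cdot k[t,t']/(t)
\]
as a \(k[t,t']\)-module. The classes \(1,\alpha,\alpha'\) extend to maps out of the suitably shifted cones of \(tt',t',t\), and the sum of these maps is an equivalence. So \(C^*(B(C_p*C_p))\) has \(\cone(tt')\) as a summand containing the unit. Altogether there is a map of \(R\)-modules
\begin{equation}\label{eq:retraction}
C^*(B\Lambda)\longrightarrow\bigotimes_{(v,v')\in\Omega_0}\cone\bigl(t(v)t(v')\bigr)
\end{equation}
that is compatible with the maps from \(R\).

From now on we invert \(\xi\) without changing notation. Then \(\pi_*R\) is concentrated in even degrees and \(\pi_0R=k[y_L\mid L\in\mathcal C_0]\). Let \(\mathfrak j\) be the kernel of the homomorphism \(\pi_0R\to k\oplus(k\otimes\mathfrak n_0)\), \(y_L\mapsto s_L\). It is generated by the regular sequence \(r_1,\dots,r_m\) consisting of the \(y_A^2\) for atoms \(A\), and the \(y_L-\prod_{A\subseteq L}y_A\) for the other \(L\in\mathcal C_0\). Hence \(M=\bigotimes_i\cone(r_i)\) satisfies \(\pi_0M=\pi_0R/\mathfrak j\).

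Since \(\pi_1\cone(r_i)=0\), an endomorphism of \(\cone(r_i)\) is determined by its value on the unit. Thus \(r_i\) acts as zero on \(\cone(r_i)\), and all of \(\mathfrak j\) acts as zero on \(M\). For \((v,v')\in\Omega_0\) we have \(y(v)y(v')\in\mathfrak j\), so the map \(M\to M\otimes_R\cone(t(v)t(v'))\) is split injective. By \eqref{eq:retraction}, the map \(M\to M\otimes_RC^*(B\Lambda)\) is split injective too.

Suppose that \(y_Iy_J\) is a multiple of \(y_{I_0}y_{I_1}-y_I\in\mathfrak j\) in \(\pi_0C^*(B\Lambda)\). Then \(y_Iy_J\) vanishes in \(\pi_0(M\otimes_RC^*(B\Lambda))\), and hence in \(\pi_0M\). This contradicts \(s_Is_J\neq0\).
\end{proof}

\begin{definition}
A \emph{\(\Gamma\)-pair} in \(G\) consists of subgroups \(H\trianglelefteq P\leq G\) such that:
\begin{enumerate}[label=(\roman*)]
\item \(H\) is a pro-\(p\) group;
\item \(P/H\) surjects onto \(\Gamma\) with kernel of order prime to \(p\);
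\item if \(g\in G\) and \(H^g\leq P\), then \(g\in P\).
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:pair}
If \(G\) has a \(\Gamma\)-pair, then the telescope conjecture fails for \(\T(G)\).
\end{proposition}

\begin{proof}
We first treat a stalk of \(\T(P)\). By Lemmas~\ref{lem:quillen} and~\ref{lem:relations}, \(\V_\Gamma\) is the image of the spectrum \(\V_{C_p}\) of the last factor. It thus consists of the closed point and one open point \(q\). The stalk \(\T(\Gamma)_q\) is obtained from \(\D(\Gamma)\) by inverting \(\xi\), and the endomorphism ring of its unit is \(R_\Gamma\) \cite[Theorem~3.6]{Bal10}.

By the Schur--Zassenhaus theorem, the map \(P/H\to\Gamma\) has a section. Hence inflation \(\T(\Gamma)\to\T(P)\) has a geometric retraction \(r\), namely \(\Psi^H\) followed by restriction along the section. Put \(x=\Spc(r)(q)\). Both functors pass to the stalks, so \(R_\Gamma\) is a ring retract of the endomorphism ring of the unit of \(\T(P)_x\).

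We apply Proposition~\ref{prop:criterion} to \(\T(P)_x\). Condition (i) holds for \(a=s_Iu\) and \(b=s_Ju\), by Lemmas~\ref{lem:relations} and~\ref{lem:nonzero}. For (ii), compose \(r\) with restriction to the last factor \(C_p\) of \(\Gamma\), and localize at the open point of \(\V_{C_p}\). This functor kills all \(y_I\). It kills no nonzero compact object of \(\T(P)_x\), because the image of its spectrum is the closed point \(x\). So the telescope conjecture fails for \(\T(P)_x\).

We next show that \(\T(P)_x\) is a smashing localization of \(\T(G)\). Let \(\mathscr J\subseteq\K(G)\) be the thick ideal generated by the \(k(Y)\) for finite \(G\)-sets \(Y\) with \(Y^H=\varnothing\). Put \(A=\Coind_P^G\one=\colim_Uk(G/U)\). The fibre of the multiplication \(A\otimes A\to A\) is \(\colim_Uk(Y_U)\), where \(Y_U\) is the complement of the diagonal in \(G/U\times G/U\).

For \(U'\leq U\), the transition map factors through \(k(Y_{U,U'})\), where \(Y_{U,U'}\subseteq Y_{U'}\) is the inverse image of \(Y_U\). By (iii), \(H\) has a single fixed point on \(G/P\), and so it has none on \(\varprojlim_{U'}Y_{U,U'}\). By compactness, \(Y_{U,U'}^H=\varnothing\) for small \(U'\). The fibre therefore vanishes modulo \(\mathscr J\), so that \(A\) becomes an idempotent algebra.

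Consider the functor
\[
\T(G)/\Loc(\mathscr J)\longrightarrow\T(P)/\Loc(\Res\mathscr J).
\]
Its right adjoint is induced by \(\Coind_P^G\). It is conservative, and it sends the counit at an object \(t\) to the action map \(A\otimes\Coind t\to\Coind t\), which is now invertible. So the right adjoint is fully faithful, and the functor is a smashing localization. Since \(\Psi^H\) kills \(\Res\mathscr J\), the stalk \(\T(P)_x\) is a finite localization of its target.

Finally, the telescope conjecture passes to smashing localizations. Indeed, a smashing ideal of the localization is the image of its inverse image, which is again smashing, and the localization preserves compact objects. Hence the conjecture fails for \(\T(G)\).
\end{proof}

\begin{lemma}\label{lem:lift}
If \(G\) surjects onto a pro-\(p\) group that has a \(\Gamma\)-pair, then \(G\) has a \(\Gamma\)-pair.
\end{lemma}

\begin{proof}
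Let \(\widetilde H\trianglelefteq\widetilde P\) be the inverse image of the given pair, so that \(\widetilde P/\widetilde H\simeq\Gamma\). Choose a \(p\)-Sylow subgroup \(H\) of \(\widetilde H\) and put \(P=N_{\widetilde P}(H)\). By the Frattini argument, \(P/H\to\Gamma\) is surjective, and its kernel \(N_{\widetilde H}(H)/H\) has order prime to \(p\). Suppose that \(H^g\leq P\). Since \(H\) and \(\widetilde H\) have the same image in the pro-\(p\) quotient, \(g\in\widetilde P\). Then \(H^g\) lies in \(N_{\widetilde H}(H)\), whose only \(p\)-Sylow subgroup is \(H\). So \(H^g=H\) and \(g\in P\).
\end{proof}

\begin{lemma}\label{lem:free}
The group \(Q=C_p\amalg\Z_p\) has a \(\Gamma\)-pair.
\end{lemma}

\begin{proof}
Write \(Q=Q_1\rtimes C_p\), where \(Q_1\) is free on \(a_0,\dots,a_{p-1}\) and \(C_p\) permutes these generators cyclically. Write \(Q_1=Q_2\rtimes\langle a_1\rangle\), where \(Q_2\) is the free pro-\(p\) group on the profinite space of elements \(a_1^{-n}a_ia_1^n\) with \(i\neq1\) and \(n\in\Z_p\). Put \(h_n=a_1^{-n}a_0a_1^n\) and
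\[
Z=\{0\}\cup(1+p^2\Z_p).
\]
Let \(P\) be generated by the \(h_n\) with \(n\in Z\). It is free on the space \(Z\).

Choose generators \(\gamma_2,\gamma_3,\dots\) of \(\Gamma\) converging to \(1\). Send \(h_0\) and \(h_1\) to \(1\), and send every other \(h_n\) with \(n\in Z\) to \(\gamma_{v_p(n-1)}\). This defines a surjection \(P\to\Gamma\). Its kernel \(H\) contains \(h_0\) and \(h_1\).

Suppose that \(H^g\leq P\). In the abelianization of \(Q_1\), the group \(P\) maps into \(\Z_pa_0\). Since \(a_0^g\in P\), we get \(g\in Q_1\). Write \(g=a_1^jg'\) with \(g'\in Q_2\). Then \(P\) contains \(h_j^{g'}\) and \(h_{1+j}^{g'}\). Passing to the abelianization of \(Q_2\), we see that \(j\) and \(1+j\) both lie in \(Z\). This forces \(j=0\).

So \(g\in Q_2\) and \(h_0^g\in P\). Reducing the index \(n\) modulo powers of \(p\) presents \(Q_2\) as an inverse limit of free pro-\(p\) groups of finite rank, in each of which the image of \(P\) is a free factor. A free factor meets its conjugate by an element outside it trivially \cite[Theorem~9.1.12]{RZ}. Hence \(g\in P\).
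\end{proof}

\begin{lemma}\label{lem:tower}
There is a tower of finite \(p\)-groups \(1=Q_0\leftarrow Q_1\leftarrow\cdots\), in which every map is split surjective with abelian kernel, such that \(\varprojlim Q_n\) has a \(\Gamma\)-pair.
\end{lemma}

\begin{proof}
Write \(\Gamma=\varprojlim\Gamma_n\), where \(\Gamma_0=1\) and each \(\Gamma_{n+1}\to\Gamma_n\) is a central extension by \(C_p\). We construct \(Q_n\) together with a subgroup \(P_n\) and a surjection \(P_n\to\Gamma_n\), whose kernel we call \(H_n\).

Given these at stage \(n\), put \(P'=P_n\times_{\Gamma_n}\Gamma_{n+1}\), a central extension of \(P_n\) by \(C_p\). The module \(V=\Fp[Q_n]\) has a nonzero fixed vector and satisfies \(H^2(P_n;V)=0\). Hence \(P'\) embeds in \(V\rtimes P_n\) over \(P_n\). Let \(V'=\Fp[Q_n/P_n]\), and let \(v\in V'\) be the trivial coset. Define
\[
Q_{n+1}=(V\oplus V')\rtimes Q_n,\qquad P_{n+1}=P'\times\langle v\rangle,
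\]
and let \(P_{n+1}\to\Gamma_{n+1}\) be the map that extends the projection on \(P'\) and kills \(v\).

The maps \(P_{n+1}\to P_n\) and \(H_{n+1}\to H_n\) are surjective. If \(g\in Q_{n+1}\) satisfies \(H_{n+1}^g\leq P_{n+1}\), then the basis vector \(v^g\) lies in \(P_{n+1}\cap V'=\langle v\rangle\). So \(v^g=v\), and the image of \(g\) in \(Q_n\) lies in \(P_n\). It follows that \(\varprojlim H_n\trianglelefteq\varprojlim P_n\) is a \(\Gamma\)-pair.
\end{proof}

\begin{theorem}\label{thm:wild}
The telescope conjecture fails for \(\T(G)\) whenever \(G\) surjects onto \(C_p\amalg\Z_p\). It fails for \(\DAM(F;k)\) whenever \(F\) is Hilbertian or is a nonarchimedean local field of residue characteristic \(p\).
\end{theorem}

\begin{proof}
The first statement follows from Lemmas~\ref{lem:free} and~\ref{lem:lift} and Proposition~\ref{prop:pair}.

Over a Hilbertian field, every finite split embedding problem with abelian kernel has a surjective solution \cite[Section~16.4]{FJ}. So \(G_F\) surjects onto the limit in Lemma~\ref{lem:tower}, and we conclude in the same way.

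Let \(F\) be local of residue characteristic \(p\). The maximal pro-\(p\) quotient of \(G_F\) is either free of rank at least \(2\), or a Demushkin group on \(d\geq3\) generators \cite[Section~7.5]{NSW}. By the classification of Demushkin groups \cite[Section~3.9]{NSW}, in the second case the defining relation can be taken to be
\[
x_1^{a}[x_1,x_2]\,x_3^{b}[x_3,x_4]\cdots[x_{d-1},x_d]
\quad\text{or}\quad
x_1^2x_2^{b}[x_2,x_3]\cdots[x_{d-1},x_d],
\]
according as \(d\) is even, or \(d\) is odd and \(p=2\). Kill all generators except \(x_2,x_4\) in the even case, and except \(x_1,x_3\) in the odd case. The quotient is free of rank \(2\), respectively \(C_2\amalg\Z_2\). In every case \(G_F\) surjects onto \(C_p\amalg\Z_p\).
\end{proof}

\section{Groups of finite rank and their spectra}\label{sec:spectra}

We turn to the positive results. We first show that countability is necessary for stratification, for every profinite group. We then assume finite rank, describe the spectrum, and prove that countability gives the local-to-global principle.

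The next proof follows the pattern of Stevenson's analysis of absolutely flat rings \cite{Stevenson}; see also \cite{BBB}.

\begin{proposition}\label{prop:necessary}
If \(\T(G)\) is stratified, then \(\Sub_p(G)/G\) is countable and every pro-\(p\) subgroup of \(G\) is finitely generated.
\end{proposition}

\begin{proof}
We first show that \(\Sub_p(G)/G\) is scattered. Otherwise it has a nonempty closed subset without isolated points. Let \(Z\subseteq\Sub_p(G)\) be the inverse image of this subset. Every \(G\)-orbit in \(Z\) is closed. It is nowhere dense, since an orbit with an interior point would be open.

For a permutation module \(k(Y)\), let \(\Theta(k(Y))\) be the \(C(Z)\)-module of locally constant maps \(s\colon Z\to k(Y)\) with \(s(H)\in k(Y^H)\) for all \(H\). For each \(y\in Y\), the condition that \(H\) fixes \(y\) is clopen in \(H\). So applying \(\Psi^H\) pointwise makes \(\Theta\) an additive functor. Applied degreewise, it gives an exact coproduct-preserving functor \(\Theta\colon\T(G)\to D(C(Z))\), whose stalk at \(H\) is \(\Res_1\circ\Psi^H\).

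Consider the \(C(Z)\)-modules in which every element has nowhere dense support. They form a Serre subcategory closed under direct sums. The objects \(t\) for which all cohomology modules of \(\Theta(t)\) are of this kind therefore form a localizing subcategory \(\mathscr L\). The functor \(\Res_1\circ\Psi^H\) kills \(g_x\) unless \(\sigma(x)=[H]\). Hence \(\mathscr L\) contains \(g_x\otimes t\) for all \(x\) and \(t\). But \(\Theta(\one)=C(Z)\), so \(\one\notin\mathscr L\). This contradicts the local-to-global principle.

Suppose next that a pro-\(p\) subgroup \(H\) is not finitely generated, and let \(U\) be open and normal in \(G\). Since \(H\) has infinitely many characters of order \(p\), one of them is nontrivial on \(H\cap U\). Its kernel \(H'\) is not finitely generated, is not conjugate to \(H\), and satisfies \(H'U=HU\). So the set of classes of subgroups that are not finitely generated has no isolated point, and it must be empty.

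In particular a \(p\)-Sylow subgroup \(S\) is finitely generated. Then \(\Sub_p(G)/G\) is metrizable, being a Hausdorff quotient of the compact metrizable space of subgroups of \(S\). A scattered compact metrizable space is countable.
\end{proof}

\begin{hypothesis}\label{hyp:rank}
From here to the end of Section~\ref{sec:minimality}, a \(p\)-Sylow subgroup of \(G\) has finite rank: for some \(r\), all its subgroups are generated by \(r\) elements.
\end{hypothesis}

The hypothesis is inherited by every Weyl group \(W\). A pro-\(p\) group of finite rank has finitely many conjugacy classes of finite subgroups \cite[Theorem~4.23]{DDMS}. So \(W\) has finitely many conjugacy classes of pro-elementary abelian \(p\)-subgroups, all of them finite. By Lemma~\ref{lem:quillen}, \(\V_W\) is noetherian.

The following extends \cite[Proposition~4.5]{Xu}.

\begin{proposition}\label{prop:spectrum}
The space \(X_G\) is generically noetherian and has finite Krull dimension.
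\end{proposition}

\begin{proof}
Let \(y=\mathcal P_G(J,\mathfrak r)\). By Lemma~\ref{lem:quillen}, \(\mathfrak r\) comes from an elementary abelian subgroup \(E=L/J\) of \(W_G(J)\), of rank at most \(r\). So \(y\) lies in the image of the closed map \(X_E\to X_G\) induced by \(\Psi^J\circ\Res^G_L\). Every chain of specializations starting at \(y\) lifts to \(X_E\). The space \(X_E\) is a finite union of locally closed subspaces \(\V_{E/E'}\), so it has finite dimension. As \(E\) has finitely many possible isomorphism types, \(X_G\) has finite dimension.

It also follows that every specialization of \(y\) has a parameter \([H]\) with \(J\leq H\leq L\), and then \(\Phi(H)\leq J\leq H\). For a given \(H\) there are finitely many such \(J\), because \(H\) is finitely generated. Hence \(\gen(x)\) meets finitely many strata, for every \(x\). Each stratum is a continuous image of a noetherian space, so \(\gen(x)\) is noetherian.
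\end{proof}

\begin{theorem}\label{thm:ltg}
If \(\Sub_p(G)/G\) is countable, then \(\T(G)\) satisfies the local-to-global principle.
\end{theorem}

\begin{proof}
The countable compact space \(\Sub_p(G)/G\) is scattered. In the constructible topology, the fibres of \(\sigma\) are homeomorphic to the spaces \(\V_W\), which are scattered in that topology because they are noetherian. So \(X_G\) is scattered in the constructible topology.

Let \(\mathscr L=\Loc(g_x\mid x\in X_G)\), and let \(Y\) be the largest Thomason subset with \(e_Y\in\mathscr L\). Suppose that its complement \(O\) is nonempty. Among the closed points of \(O\), choose a point \(y\) that is isolated for the constructible topology. Thus some constructible set \(Z\) contains \(y\) and no other closed point of \(O\).

The closed constructible subsets \(V\) containing \(y\) have intersection \(\overline{\{y\}}\), which meets \(O\) only in \(y\). By compactness of \(O\setminus Z\), one of them satisfies \(V\cap O\subseteq Z\). Every point of \(V\cap O\) specializes to a closed point of \(O\) lying in \(V\), and this point must be \(y\). So \(V\cap O\subseteq\gen(y)\), and \(e_V\otimes f_O\) belongs to the stalk \(\T(G)_y\).

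That stalk has noetherian spectrum, so it satisfies the local-to-global principle, and \(e_V\otimes f_O\in\mathscr L\). The triangle \(e_Y\to e_{Y\cup V}\to e_V\otimes f_O\) now contradicts the maximality of \(Y\). Hence \(Y=X_G\) and \(\one\in\mathscr L\).
\end{proof}

\section{Analytic generation}\label{sec:analytic}

In this section we show that the category \(\D(W)\) of a Weyl group is generated from finite subgroups. This takes the place of the theorem of Heyer and Schneider used in \cite[Section~5]{Xu}. The proof adapts Serre's tensor induction argument \cite{Serre}.

A smooth \(W\)-module is the union of its finite-dimensional submodules, and so defines an object of \(\D(W)\). This construction preserves tensor products and filtered colimits, and it takes short exact sequences to triangles. The module \(C(W/D)\) corresponds to \(\Coind_D^W\one\).

\begin{proposition}\label{prop:analytic}
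Let \(W\) be a profinite group with a \(p\)-Sylow subgroup of finite rank. In \(\D(W)\) we have
\[
\one\in\Loc\bigl(C(W/D)\bigm|D\leq W\text{ a finite }p\text{-subgroup}\bigr).
\]
\end{proposition}

\begin{proof}
By Recollection~\ref{rec:perm}(iv) and \eqref{eq:push}, we may assume that \(W\) is a pro-\(p\) group. It has an open normal uniform subgroup \(U\), and \(U\) has finite cohomological dimension by Lazard's theorem. Injective smooth \(U\)-modules are direct sums of copies of \(C(U)\). So \(k\) has a bounded resolution \(I\) whose underlying graded module is \(C(U)\otimes V\) for a graded vector space \(V\).

By the K\"unneth formula, the tensor induction of \(I\) from \(U\) to \(W\) is a bounded resolution of \(k\) by smooth \(W\)-modules. Tensor induction is monoidal, so each term has the form \(C(Y)\otimes M\), where \(Y=\operatorname{Map}_U(W,U)\). Hence \(\one\in\Loc(C(Y))\). The group \(U\) acts freely on the profinite space \(Y\), so all stabilizers in \(W\) have order at most \([W:U]\).

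For a finite subgroup \(D\), let \(Y_{(D)}\) be the set of points whose stabilizer is conjugate to \(D\). There are finitely many conjugacy classes of finite subgroups, and each \(W\cdot Y^D\) is closed. Filtering \(Y\) by the order of the stabilizer, we obtain a finite filtration of \(C(Y)\) whose quotients are sums of the modules \(C_c(Y_{(D)})\) of compactly supported functions.

Each \(C_c(Y_{(D)})\) is a filtered union of modules \(C(Y')\), with \(Y'\subseteq Y_{(D)}\) compact, open and \(W\)-stable. The group \(N_W(D)/D\) acts freely on \((Y')^D\). A free action of a profinite group on a profinite space has a closed transversal \(T\) \cite[Section~5.6]{RZ}. Then \(Y'\simeq W/D\times T\), and \(C(Y')\) is a direct sum of copies of \(C(W/D)\). The proposition follows.
\end{proof}

\section{Restriction to normalizers}\label{sec:normalizer}

We now transport Proposition~\ref{prop:analytic} from the Weyl group to the corresponding stratum of \(X_G\). Fix a pro-\(p\) subgroup \(H\leq G\), and put \(N=N_G(H)\) and \(W=N/H\). For a subgroup \(L\) containing \(H\), we abbreviate \(f_L=f_{O_L(H)}\in\T(L)\).

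We use the compact object introduced in \cite[Lemma~6.3]{Xu}. The group \(H\) has finitely many maximal open subgroups \(M_i\), and \(H\nleq_GM_i\). By compactness there are open subgroups \(K_i\geq M_i\) of \(G\) with \(H\nleq_GK_i\). Put \(c=\bigotimes_i\kos_G(K_i)\). Every proper subgroup of \(H\) lies in some \(M_i\). By Recollection~\ref{rec:perm}(ii),
\begin{equation}\label{eq:stratum}
\supp(c)\cap O_G(H)\text{ is the \(H\)-stratum of }X_G.
\end{equation}

The next result is a version of the selected restriction theorem \cite[Theorem~6.16]{Xu} for the normalizer itself, which need not be open.

\begin{theorem}\label{thm:normalizer}
The canonical map \(c\otimes f_G\to c\otimes\Coind_N^Gf_N\) is an isomorphism.
\end{theorem}

\begin{proof}
Let \(U\) be an open subgroup containing \(N\). The inverse image \(O'\subseteq X_U\) of \(O_G(H)\) contains \(O_U(H)\), so there is a canonical map \(f_G\to\Coind_U^Gf_U\). Let \(d\) be the tensor product of its cone with \(c\). We first show that \(d=0\).

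By \eqref{eq:stratum}, the support of \(\Res c\) in \(O'\) is the union of the strata of the \(G\)-conjugates of \(H\) contained in \(U\). There are finitely many of these strata, and there is no specialization from one to another. Each is pro-constructible, and therefore closed in \(O'\). A compact object decomposes along a decomposition of its support into disjoint closed sets \cite[Theorem~2.11]{Bal07}. So \(\Res c\simeq c'\oplus c''\) in \(\T(U)(O')\), where \(c'\) is supported on the \(H\)-stratum of \(X_U\) and \(c''\) on the other strata.

The \(H\)-stratum is contained in \(O_U(H)\), and the others are disjoint from \(O_U(H)\). Hence \(\Res c\otimes f_U\simeq c'\) is compact in \(\T(U)(O')\). The functor \(\Coind_U^G=\Ind_U^G\) preserves compact objects. It follows that \(d\) is compact in \(\T(G)(O_G(H))\), with support in the \(H\)-stratum. It remains to check that \(\check\Psi^H(d)=0\).

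By the Mackey formula, \(\check\Psi^H(\Ind_U^Gf_U)\) is a sum over the double cosets \(NgU\) with \(H^g\leq U\). The summand for \(g\) is obtained from \(\check\Psi^{H^g}(f_U)\) by conjugation and induction. If \(g\notin U\), then \(H^g\) is not \(U\)-conjugate to \(H\), because \(N\leq U\). The \(H^g\)-stratum of \(X_U\) is then disjoint from \(O_U(H)\), and the summand vanishes. The trivial double coset contributes \(\check\Psi^H(f_U)=\one\), and the map to it from \(\check\Psi^H(f_G)=\one\) is the identity. Thus \(d=0\).

We now pass to the limit. By compactness of \(G\), the set \(O_N(H)\) is the intersection of the inverse images of the \(O_U(H)\). So \(f_N=\colim_U\Res f_U\). Together with Recollection~\ref{rec:perm}(iv), this gives
\[
\Hom\bigl(b,\,c\otimes\Coind_N^Gf_N\bigr)=\colim_U\Hom\bigl(b,\,c\otimes\Coind_U^Gf_U\bigr)
\]
for every \(b\in\K(G)\). Every term on the right is \(\Hom(b,c\otimes f_G)\), and the theorem follows.
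\end{proof}

The case of an open normal subgroup goes back to \cite[Section~9]{BGGeometry} and \cite[Proposition~7.5]{Xu}. We include a short proof.

\begin{lemma}\label{lem:open}
Let \(L\) be a pro-\(p\) group containing the finitely generated group \(H\) as an open normal subgroup. There is an object \(z_H\in\K(L)\), supported exactly on the points whose parameter contains \(H\), such that \(z_H\in\Loc(\Psi^H_*\one)\).
\end{lemma}

\begin{proof}
Let \(z_H\) be the tensor product of the \(\kos_L(K)\) over the finitely many \(K\) with \(\Phi(H)\leq K\) and \(H\nleq K\). A point with parameter \([J]\) lies in its support if and only if \(H\leq J\Phi(H)\), that is, if and only if \(H\leq J\).

If \(K\) is open and \(H\nleq K\), then \(k(L/K)\otimes z_H\) has empty support and vanishes. So the cohomology presheaves \(\Hom(-,\Sigma^iz_H)\) on \(\operatorname{perm}(L;k)\) vanish on all such \(k(L/K)\). The functor \(\Psi^H\) identifies the additive quotient of \(\operatorname{perm}(L;k)\) by these objects with \(\operatorname{perm}(L/H;k)\); see \cite[Proposition~5.4]{BGGeometry} and \cite[Section~2]{BGArtin}. On presheaves, \(\Psi^H_*\) is precomposition with \(\Psi^H\). Hence each cohomology presheaf of \(z_H\) lies in the image of \(\Psi^H_*\), and so in \(\Loc(\Psi^H_*\one)\) by \eqref{eq:push}. The bounded complex \(z_H\) is a finite extension of shifts of these presheaves.
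\end{proof}

For a finite \(p\)-subgroup \(D=L/H\) of \(W\), put
\[
\Theta_D=\Psi^H\circ\Res^G_L\colon\T(G)\longrightarrow\T(D),\qquad A_D=(\Theta_D)_*\one.
\]

\begin{corollary}\label{cor:generation}
For every \(x\) in the \(H\)-stratum of \(X_G\), we have
\[
g_x\in\Loc\bigl(A_D\bigm|D\leq W\text{ a finite }p\text{-subgroup}\bigr).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:stratum}, \(g_x\in\Loc(c\otimes f_G)\). The idempotent \(f_N\) is the inflation of the unit of \(\D(W)\). Inflating Proposition~\ref{prop:analytic}, we obtain \(f_N\in\Loc(\Coind_L^Nf_L)\), where \(L/H\) runs over the finite \(p\)-subgroups of \(W\). Theorem~\ref{thm:normalizer}, the projection formula and \eqref{eq:push} then give
\[
c\otimes f_G\in\Loc\bigl(\Coind_L^G(\Res c\otimes f_L)\bigm|L\bigr).
\]
By \eqref{eq:stratum}, every point of \(\supp(\Res c)\cap O_L(H)\) has parameter \([H]\), and so lies in \(\supp(z_H)\). Therefore \(\Res c\otimes f_L\in\Loc(z_H)\subseteq\Loc(\Psi^H_*\one)\), by Lemma~\ref{lem:open}. Applying \eqref{eq:push} to \(\Coind_L^G\) completes the proof.
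\end{proof}

\section{Pointwise minimality and stratification}\label{sec:minimality}

In this section we deduce minimality at every point from the case of finite groups. The comparison of different finite subgroups is the one used in \cite{BIK}. We then prove the telescope conjecture and complete the proof of Theorem~\ref{thm:C}.

\begin{theorem}\label{thm:minimal}
Under Hypothesis~\ref{hyp:rank}, the localizing ideal \(\Loc(g_x)\) is minimal for every \(x\in X_G\).
\end{theorem}

\begin{proof}
Let \(x=\mathcal P_G(H,\mathfrak q)\), and keep the notation of Section~\ref{sec:normalizer}. A subgroup that contains \(H\) and is conjugate to it equals \(H\). So the fibre of \(\Spc(\Theta_D)\) over \(x\) consists of the points \(\mathfrak p\in\V_D\) that map to \(\mathfrak q\in\V_W\). Let \(\Sigma\) be the set of all such pairs \((D,\mathfrak p)\).

Let \(0\neq t\in\Loc(g_x)\), and let \(\Sigma_t\) be the set of \((D,\mathfrak p)\in\Sigma\) such that \(\mathfrak p\) lies in the support of \(\Theta_D(t)\). By Corollary~\ref{cor:generation}, \(t\simeq t\otimes g_x\) lies in the localizing ideal generated by the objects \(t\otimes A_D\simeq(\Theta_D)_*\Theta_D(t)\). Hence some \(\Theta_D(t)\) is nonzero. Since \(\T(D)\) is stratified, \(\Sigma_t\) is nonempty.

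The set \(\Sigma_t\) is stable under conjugation by \(W\). For \(D'\leq D\), stratification of \(\T(D)\) shows that the support of \(\Res^D_{D'}\Theta_D(t)\) is the inverse image of the support of \(\Theta_D(t)\). So membership of a pair in \(\Sigma_t\) is unchanged when we pass to a minimal pair lying over it. All minimal pairs in \(\Sigma\) are conjugate by Lemma~\ref{lem:quillen}. Thus \(\Sigma_t=\Sigma\).

For every \(D\), the objects \(\Theta_D(t)\) and \(\Theta_D(g_x)\) now have the same support, so \(\Theta_D(g_x)\in\Loc(\Theta_D(t))\). Applying \((\Theta_D)_*\) and the projection formula gives \(A_D\otimes g_x\in\Loc(t)\). By Corollary~\ref{cor:generation} again, \(g_x\in\Loc(t)\).
\end{proof}

The principle that the telescope conjecture can be checked on stalks was studied by Hrbek \cite{Hrbek}. In our situation it follows from the finiteness of the Krull dimension.

\begin{theorem}\label{thm:telescope}
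Under Hypothesis~\ref{hyp:rank}, \(\T(G)\) satisfies the telescope conjecture.
\end{theorem}

\begin{proof}
We first note that an object \(t\) that vanishes in every stalk is zero. For compact \(b\), assign to each quasi-compact open \(O\subseteq X_G\) the mapping spectrum from \(b\) to \(t\otimes f_O\). By the Mayer--Vietoris triangles of \cite{BF}, this defines a sheaf of spectra on \(X_G\), and its stalks vanish. A spectral space of finite Krull dimension has finite homotopy dimension \cite[Theorem~3.12]{CM}, so such a sheaf is zero. Proposition~\ref{prop:spectrum} thus gives \(t=0\).

By Proposition~\ref{prop:spectrum} and Theorem~\ref{thm:minimal}, each stalk of \(\T(G)\) has noetherian spectrum and is stratified. So each stalk satisfies the telescope conjecture. Let \(e\to\one\to f\) be the idempotent triangle of a smashing ideal, and put \(Y=\{x\mid e\otimes g_x\neq0\}\). Then \(Y\cap\gen(x)\) is a Thomason subset of \(\gen(x)\), and the image of \(e\) in \(\T(G)_x\) is the corresponding idempotent. In particular \(Y\) is closed under specialization.

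Let \(x\in Y\). Choose a compact object \(b\) with \(x\in\supp(b)\) and \(\supp(b)\cap\gen(x)\subseteq Y\). The ring \(b\otimes b^\vee\otimes f\) vanishes in \(\T(G)_x\). Since \(\one\) is compact, the unit of this ring already vanishes in \(\T(G)(O)\) for some quasi-compact open \(O\) containing \(x\). Then \(b\otimes f\otimes f_O=0\), and so \(\supp(b)\cap O\subseteq Y\).

Thus \(Y\) is open in the constructible topology. Being closed under specialization, it is a Thomason subset. The objects \(e\otimes f_{X_G\setminus Y}\) and \(e_Y\otimes f\) vanish in every stalk, and hence vanish. Therefore \(e\simeq e_Y\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Part (a) is Proposition~\ref{prop:necessary}. Part (b) follows from part (a), Proposition~\ref{prop:spectrum}, and Theorems~\ref{thm:ltg}, \ref{thm:minimal} and~\ref{thm:telescope}.
\end{proof}

\section{Artin motives over arbitrary fields}\label{sec:fields}

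It remains to decide which absolute Galois groups satisfy the conditions of Theorem~\ref{thm:C}. In this section \(F\) is a field and \(S\) is a \(p\)-Sylow subgroup of \(G_F\). We use the Artin--Schreier theorem in the following form: a nontrivial finite subgroup of \(G_F\) has order \(2\), is its own centralizer, and has a real closed fixed field.

The next lemma is a variant of the Tits alternative of Ware \cite{Ware} and Quadrelli \cite{Quadrelli}. We give a proof that covers all primes.

\begin{lemma}\label{lem:tits}
Suppose that every subgroup of \(S\) is finitely generated. Then \(S\) has finite rank, and any two elements of its \(\mathbb Q_p\)-Lie algebra \(\mathfrak s\) span a subalgebra.
\end{lemma}

\begin{proof}
The group \(S\) has no nonabelian free pro-\(p\) subgroup, since such a group has subgroups that are not finitely generated. If \(F\) has characteristic \(p\), then \(S\) is free, and hence procyclic.

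Otherwise put \(S_1=S\) for odd \(p\), and \(S_1=S\cap G_{F(\sqrt{-1})}\) for \(p=2\). Every subgroup \(P\leq S_1\) is the absolute Galois group of a field containing \(\mu_p\), and containing \(\mu_4\) if \(p=2\). By the Merkurjev--Suslin theorem \cite{MS}, \(H^2(P;\Fp)\) is spanned by cup products of classes of degree one. Moreover \(\chi\cup\chi=0\) for every such class \(\chi\).

Let \(P\) be generated by two elements and not procyclic. It is not free, so \(H^2(P;\Fp)\) is one-dimensional and the cup product is nondegenerate. Thus \(P\) is a Demushkin group \(\langle x,y\mid x^q[x,y]\rangle\), where \(p\mid q\), and \(4\mid q\) if \(p=2\) \cite[Section~3.9]{NSW}. In particular \(P\) has dimension \(2\), and \([P,P]\) lies in the subgroup generated by \(p\)-th powers, or by fourth powers if \(p=2\).

It follows that the finitely generated group \(S_1\) is powerful. So \(S_1\) and \(S\) have finite rank \cite[Theorem~3.8]{DDMS}. For \(X,Y\in\mathfrak s\) and large \(n\), the elements \(\exp(p^nX)\) and \(\exp(p^nY)\) generate a subgroup of dimension at most \(2\). Hence \(X\) and \(Y\) span a subalgebra.
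\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that \(S\) is on the list. Then \(S\) has finite rank and countably many open subgroups. Its nonopen subgroups fall into countably many conjugacy classes. For \(p\)-decomposition groups this is \cite[Lemma~4.3]{Xu}, and in the other cases the nonopen subgroups are finite. Every pro-\(p\) subgroup of \(G_F\) is conjugate into \(S\), so Theorem~\ref{thm:C}(b) shows that \(\DAM(F;k)\) is stratified.

Conversely, suppose that \(\DAM(F;k)\) is stratified. By Theorem~\ref{thm:C}(a), the space \(\Sub_p(G_F)/G_F\) is countable and Lemma~\ref{lem:tits} applies. We claim that \(\dim\mathfrak s\leq1\), or that \(\mathfrak s\) is nonabelian of dimension \(2\).

Suppose that \(\dim\mathfrak s\geq3\). For \(X\neq0\), the map \(\operatorname{ad}X\) preserves every line in \(\mathfrak s/\mathbb Q_pX\), so it acts there by a scalar \(\lambda(X)\). Then \([X,Y]=\lambda(X)Y-\lambda(Y)X\), and \(\lambda\) is linear because it is a multiple of \(\operatorname{tr}\circ\operatorname{ad}\). So \(\mathfrak b=\ker\lambda\) is an ideal of dimension at least \(2\) on which \(\mathfrak s\) acts by scalars. If \(\mathfrak s\) is abelian of dimension \(2\), the same holds for \(\mathfrak b=\mathfrak s\).

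Choose an open normal subgroup \(U\) of \(G_F\) with \(U\cap S\leq\Phi(S)\). By Tate's theorem \cite[Satz~IV.4.7]{Huppert}, applied to the finite quotients of \(G_F\), such a subgroup has a normal \(p\)-complement \(U'\). Then \(G_F/U'\) contains \(S\) as an open subgroup, so it is a compact \(p\)-adic Lie group with Lie algebra \(\mathfrak s\). An open subgroup of it fixes every line in \(\mathfrak b\), so each such line has a finite orbit. There are uncountably many lines in \(\mathfrak b\), and each is the Lie algebra of a procyclic subgroup of \(S\). This contradicts countability and proves the claim.

If \(\dim\mathfrak s=0\), then \(S\) is finite, so \(S=1\) or \(S=C_2\).

Let \(\dim\mathfrak s=1\). A torsion-free \(p\)-adic analytic pro-\(p\) group of dimension \(1\) has cohomological dimension \(1\), and so is isomorphic to \(\Z_p\). If \(S\) has torsion, then \(p=2\) and \(S\cap G_{F(\sqrt{-1})}\simeq\Z_2\) has index \(2\). An involution of \(S\) does not centralize this subgroup, so it acts by inversion, and \(S\) is dihedral.

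Finally let \(\mathfrak s\) be nonabelian of dimension \(2\). Every automorphism of \(\mathfrak s\) is trivial on \(\mathfrak s/[\mathfrak s,\mathfrak s]\). An involution of \(S\) would therefore fix a nonzero vector and have an infinite centralizer. So \(S\) is torsion-free. Let \(\chi\colon S\to\Z_p^\times\) describe the action on \([\mathfrak s,\mathfrak s]\). Its image is infinite. Its kernel \(A\) is torsion-free with Lie algebra \([\mathfrak s,\mathfrak s]\), so \(A\simeq\Z_p\), and \(S\) acts on \(A\) through \(\chi\). If \(\chi(g)=-1\), then \(g^2\in A\) is both fixed and inverted by \(g\), so that \(g\) is an involution. Hence the pro-\(p\) group \(\chi(S)\) is torsion-free and isomorphic to \(\Z_p\). The extension splits, and \(S\) is a \(p\)-decomposition group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The negative statements are Theorem~\ref{thm:wild}. For a local field of residue characteristic different from \(p\), the telescope conjecture is \cite[Theorem~1.2]{Xu}. It also follows from Theorem~\ref{thm:telescope}, since the wild inertia group has order prime to \(p\), so that \(S\) has rank at most \(2\).
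\end{proof}

\begin{remark}\label{rem:open}
We leave two questions open. First, we do not know whether countability of \(\Sub_p(G)/G\) implies stratification for every profinite group. By the proof of Proposition~\ref{prop:necessary} and Theorem~\ref{thm:C}(b), a counterexample would contain a pro-\(p\) group of infinite rank all of whose subgroups are finitely generated. The existence of such a group is a question of Lubotzky and Mann \cite{LM}, which to our knowledge is open. By Lemma~\ref{lem:tits}, no absolute Galois group is a counterexample.

Second, Theorems~\ref{thm:wild} and~\ref{thm:telescope} do not decide the telescope conjecture for every field. They are consistent with its holding exactly when \(G_F\) has no nonabelian free pro-\(p\) subgroup, but we have not proved either implication in general.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBB} S.~Balchin, D.~Barnes and T.~Barthel, \emph{Profinite equivariant spectra and their tensor-triangular geometry}, arXiv:2401.01878.

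\bibitem{Bal07} P.~Balmer, \emph{Supports and filtrations in algebraic geometry and modular representation theory}, Amer. J. Math. \textbf{129} (2007), 1227--1250.

\bibitem{Bal10} P.~Balmer, \emph{Spectra, spectra, spectra: tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010), 1521--1563.

\bibitem{BF} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. \textbf{102} (2011), 1161--1185.

\bibitem{BGPerm} P.~Balmer and M.~Gallauer, \emph{Permutation modules, Mackey functors, and Artin motives}, in: Representations of algebras and related structures, EMS Press, 2023.

\bibitem{BGGeometry} P.~Balmer and M.~Gallauer, \emph{The geometry of permutation modules}, Invent. Math. (2025).

\bibitem{BGArtin} P.~Balmer and M.~Gallauer, \emph{The spectrum of Artin motives}, Trans. Amer. Math. Soc. (2025); arXiv:2401.02722.

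\bibitem{BHS} T.~Barthel, D.~Heard and B.~Sanders, \emph{Stratification in tensor triangular geometry with applications to spectral Mackey functors}, Camb. J. Math. \textbf{11} (2023), 829--915.

\bibitem{BIK} D.~Benson, S.~Iyengar and H.~Krause, \emph{Stratifying modular representations of finite groups}, Ann. of Math. \textbf{174} (2011), 1643--1684.

\bibitem{CM} D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale \(K\)-theory}, Invent. Math. \textbf{225} (2021), 981--1076.

\bibitem{DDMS} J.~Dixon, M.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-\(p\) groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{FJ} M.~Fried and M.~Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem{Hrbek} M.~Hrbek, \emph{Telescope conjecture via homological residue fields with applications to schemes}, arXiv:2311.00601.

\bibitem{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

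\bibitem{Keller} B.~Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta Math. \textbf{84} (1994), 193--198.

\bibitem{Krause} H.~Krause, \emph{Cohomological quotients and smashing localizations}, Amer. J. Math. \textbf{127} (2005), 1191--1246.

\bibitem{LM} A.~Lubotzky and A.~Mann, \emph{Powerful \(p\)-groups. II. \(p\)-adic analytic groups}, J. Algebra \textbf{105} (1987), 506--515.

\bibitem{Mandell} M.~Mandell, \emph{\(E_\infty\) algebras and \(p\)-adic homotopy theory}, Topology \textbf{40} (2001), 43--94.

\bibitem{MS} A.~Merkurjev and A.~Suslin, \emph{\(K\)-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1011--1046.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Quadrelli} C.~Quadrelli, \emph{Bloch--Kato pro-\(p\) groups and locally powerful groups}, Forum Math. \textbf{26} (2014), 793--814.

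\bibitem{Quillen} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring. I, II}, Ann. of Math. \textbf{94} (1971), 549--602.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{Serre} J.-P.~Serre, \emph{Cohomologie des groupes discrets}, in: Prospects in mathematics, Ann. of Math. Stud. \textbf{70} (1971), 77--169.

\bibitem{Stevenson} G.~Stevenson, \emph{Derived categories of absolutely flat rings}, Homology Homotopy Appl. \textbf{16} (2014), 45--64.

\bibitem{Ware} R.~Ware, \emph{Galois groups of maximal \(p\)-extensions}, Trans. Amer. Math. Soc. \textbf{333} (1992), 721--728.

\bibitem{Xu} P.~Xu, \emph{Stratification of Artin motives over local fields}, arXiv:2609.03514.

\end{thebibliography}

\end{document}
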